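\documentclass[letter]{ptptex}
\usepackage{amsmath,amssymb}
\notypesetlogo

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\pont}{{}^{\ast}\!RR}

\title{
Existence of Rotating Black Holes at Arbitrary Coupling\\
in Extended Chern-Simons Modified Gravity
}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{
 We investigate rotating black holes in extended (dynamical)
 Chern-Simons modified gravity without truncating the field equations
 in either the spin or the coupling. We prove that an asymptotically
 flat black hole with a regular horizon exists for every coupling,
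 every mass $M$, and every angular momentum $|J|\le j_0M^2$, where
 $j_0>0$ does not depend on the coupling. The error of the slow rotation
 approximation is bounded uniformly in the coupling. At strong coupling,
 the angular velocity of the horizon is inversely proportional to the coupling.
}

\begin{document}
\maketitle

{\it Introduction}.
General relativity is widely expected to acquire higher-curvature
corrections, and black holes are a natural place to look for them.
One such correction, which is suggested by string theory, is the
Chern-Simons (CS) coupling of a scalar field to the Chern-Pontryagin
density \cite{jp,ay}. When the scalar field is dynamical \cite{seck},
the theory is called extended, or dynamical, CS modified gravity.
The Schwarzschild metric remains a solution of this theory, but the Kerr
metric does not. It is therefore a basic question what replaces the latter.

Konno et al.~\cite{kmt} and Yunes and Pretorius \cite{yp} obtained a
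rotating black hole to first order in the spin and second order in the
coupling. In Ref.~\citen{kmt}, the search for solutions of the full
equations was left as an open problem.
Later progress is summarized as follows.
First, the weak-coupling solution was extended to higher orders in the
spin \cite{yyt,maselli,cr}, and to rapid rotation by spectral methods
\cite{lcy,fernandes}. Recently, Hu et al.~\cite{hps} found the scalar
field in closed form for arbitrary spin, using a technique developed for
purely metric theories \cite{lhy}. These results hold at leading order in
the coupling. Second, Ali-Ha\"{\i}moud and Chen \cite{ac} treated arbitrary
coupling at first order in the spin, and found that frame dragging
is screened. They noted that the size of the neglected terms is an unknown
function of the coupling. Finally, Delsate et al.~\cite{dhr} solved the
full equations numerically. Their iteration deteriorated as the coupling
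increased, but they suspected that the coupling has no upper bound at fixed spin.

In this paper, we prove the last statement for all spins below a threshold
that is independent of the coupling. We also bound the terms neglected in
Refs.~\citen{kmt,yp} and \citen{ac}. The solutions satisfy the full nonlinear
equations, and are given by a convergent iteration rather than in closed form.
There are two obstacles. The equations are of third order, and at strong
coupling even their linearization contains an arbitrarily large term.
The key step is to find an elliptic operator with respect to all of whose
powers this large term is exactly antisymmetric.
We borrow the use of complex Euclidean metrics in existence proofs from
Ref.~\citen{cdk}, the gauge from Ref.~\citen{hkw}, and the form of the
iteration from the theory of symmetric hyperbolic systems \cite{kato}.
We set $c=G=1$.

{\it Extended CS modified gravity}.
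We consider the action of Ref.~\citen{kmt} without matter,
\begin{equation}
 I=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}
 +\frac{\ell}{64\pi}\,\vartheta\,\pont-\frac12(\nabla\vartheta)^2\right],
\end{equation}
where $\pont\equiv{}^{\ast}\!R^{\tau\ \mu\nu}_{\ \sigma}R^{\sigma}_{\ \tau\mu\nu}$,
and the curvature conventions are those of Ref.~\citen{yp}.
With $\lambda\equiv\ell/\sqrt{8\pi}$ and $\psi\equiv\sqrt{8\pi}\,\vartheta$,
the field equations are
\begin{equation}
\label{eq:field}
 R_{\mu\nu}+\lambda C_{\mu\nu}=\nabla_\mu\psi\nabla_\nu\psi,\qquad
 \nabla^2\psi=-\frac{\lambda}{8}\,\pont .
\end{equation}
Here $C=\cK\,{\rm Ric}+Z$, where, for a symmetric tensor $S$,
\begin{equation}
\label{eq:KZ}
 (\cK S)^{\mu\nu}\equiv(\nabla_\sigma\psi)\,
 \varepsilon^{\sigma\alpha\beta(\mu}\nabla_\beta S^{\nu)}_{\ \alpha},\qquad
 Z^{\mu\nu}\equiv(\nabla_\sigma\nabla_\tau\psi)\,
 {}^{\ast}\!R^{\tau(\mu\nu)\sigma}.
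\end{equation}
Both $\cK S$ and $Z$ are traceless, and
$\nabla^\mu C_{\mu\nu}=-\frac18\pont\,\nabla_\nu\psi$ holds identically
\cite{jp,ay}. The sign of $\lambda$ can be absorbed in $\psi$, so we assume
$\lambda>0$. We look for solutions of the form
\begin{equation}
\label{eq:ansatz}
 ds^2=-N^2dt^2+Y^2(d\phi-\omega\,dt)^2+\gamma_{ab}dx^adx^b ,
\end{equation}
where all functions, including $\psi$, depend only on $x^a=(r,\theta)$.
Equations (\ref{eq:field}) are invariant under
$(g,\lambda)\to(\mu^2g,\mu^2\lambda)$. We use this freedom to set the
surface gravity to $1/4$, and write $f\equiv1-2/r$.

Let us recall the perturbation of the Schwarzschild solution of unit mass.
We expand $\omega=\sum\omega_n(r)\,dP_n/d\cos\theta$ and
$\psi=r\sum\sigma_n(r)P_n(\cos\theta)$, and put $L=n(n+1)$.
For a suitable orientation, the linearized equations are \cite{kmt,ac}
\begin{align}
\label{eq:lin1}
 -(r^4\omega_n')'+(L-2)\,r^2f^{-1}\omega_n-6\lambda\sigma_n'&=0,\\
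\label{eq:lin2}
 -(r^4f\sigma_n')'+\left[(L-2)r^2+2r\right]\sigma_n-3L\lambda\omega_n'&=0 .
\end{align}
As in Ref.~\citen{ac}, the first equation can be integrated for $n=1$.
The solution with unit angular momentum is
\begin{equation}
\label{eq:first}
 \bar\omega=6\int_r^\infty\frac{y\,dr}{r^4},\qquad
 \bar\psi=\frac{y-1}{\lambda}\,r\cos\theta ,
\end{equation}
where $y$ is regular at $r=2$, tends to $1$ at infinity, and satisfies
\begin{equation}
\label{eq:y}
 -(r^4fy')'+\left(2r+\frac{36\lambda^2}{r^4}\right)y=2r .
\end{equation}
We define $\bar\Omega(\lambda)\equiv\bar\omega(2)$ and the screening radius
$r_*\equiv\max(1,\lambda)^{1/3}$.
The function $1-y$ obeys Eq.~(\ref{eq:y}) with the right-hand side replaced by
$36\lambda^2/r^4$. For this equation, $0$ is a subsolution and $1$ is a
supersolution. Since $-[r^4f(r^{-2})']'=2$, the function
$18\lambda^2/(r_*^4r^2)$ is also a supersolution wherever it is less than $1$.
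Thus $y$ exists, and the maximum principle shows that it is unique and obeys
\begin{equation}
\label{eq:ybound}
 0<y<1,\qquad 1-y\le\frac{18\lambda^2}{r_*^4r^2}.
\end{equation}

{\it Euclidean form of the field equations}.
We introduce a small spin parameter $j$. We replace $\phi$ by the corotating
angle $\phi-j\bar\Omega t$, keeping its name, and put $t=-i\tau$ with
$\tau\sim\tau+8\pi$. The fields then live on $X=\mathbb{R}^2\times S^2$,
which carries the smooth Ricci-flat metric
\begin{equation}
 \hat g=f\,d\tau^2+f^{-1}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
The horizon and the axis are interior points of $X$.
For stationary fields this substitution is purely algebraic. It replaces
$\lambda$ by $i\lambda$ in Eq.~(\ref{eq:field}).

We consider only tensors that are invariant under $\xi=\partial_\tau$,
$\eta=\partial_\phi$, and $(\tau,\phi)\to(-\tau,-\phi)$, and that are
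complex conjugated by $\tau\to-\tau$. We also require them to be even under
$\theta\to\pi-\theta$, except for the scalar field, which is odd.
The field equations preserve these conditions.
A symmetric tensor of this type is $e+ih$, where $e$ is real with
$\tau\tau$, $\phi\phi$, and $ab$ components, and $h$ is real with
only a $\tau\phi$ component.

We write $T=\cO(\varphi)$ if $r^q|\hn^qT|\le C_q\varphi$ for every $q$.
{\it All constants, including those implied by $\lesssim$ and $O$, are
independent of $j$ and $\lambda$ unless otherwise stated.}
Let $\cH^m$ be the Sobolev space with the norm
\begin{equation}
 \|u\|_m^2=\sum_{q=0}^m\int_X r^{2q-2}|\hn^qu|^2\,dV .
\end{equation}
The end of $X$ is three-dimensional for $\tau$-independent fields. Hence
$|u|\lesssim r^{-1/2}\|u\|_3$, and the usual product and interpolation
inequalities hold \cite{bartnik}. Since $r^2f\ge(r-2)^2$, the
one-dimensional Hardy inequality applied to $|u|$ gives
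\begin{equation}
\label{eq:hardy}
 \|u\|_0^2\lesssim\int_X|\hn u|^2dV .
\end{equation}

We need one more elementary fact. Let $t^{\alpha\beta}$ be symmetric with only a
$\tau\phi$ component. On an invariant tensor $S$, the derivatives $\hn_\xi S$
and $\hn_\eta S$ are contractions of $S$ with $\hn\xi$ and $\hn\eta$. Therefore,
\begin{equation}
\label{eq:reduce}
 t^{\alpha\beta}\hn_\beta S=r^{-1}\tilde t*S,\qquad
 \|\tilde t\|_m\lesssim\|t\|_{m+1},
\end{equation}
where $*$ denotes a contraction, and $\tilde t$ is built from
$t^{\tau\phi}\xi$ and $t^{\tau\phi}\eta$. The bound says that division by a
Killing vector costs one derivative at its zeros. To see this, let
$W=a(|x|)(-x_2,x_1)$ be a vector field on the plane. Then
$a(x)=\int_0^1s\,({\rm curl}\,W)(sx)\,ds$, and Minkowski's inequality gives
$\|a\|_{H^m}\lesssim\|W\|_{H^{m+1}}$.

The first-order rotation is described by the smooth one-form
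$A\equiv j(\bar\omega-\bar\Omega)d\tau$. Let $\Phi$ be the bundle map that
acts on one-forms as $\Phi\alpha=\alpha+i\alpha(\eta)A$, that is,
$d\phi\to d\phi+iA$. We write the metric as $g=\Phi G$ with $G$ close to $\hat g$,
and represent every tensor by its image under $\Phi^{-1}$.
For invariant $\alpha$, we have $d\Phi\alpha=\Phi[d\alpha+i\alpha(\eta)dA]$.
By Cartan's structure equations, the connection and curvature of $g$ are then
those of $G$, plus terms containing $dA\otimes\eta$, its derivative, and
$dA\otimes\nabla\eta$. The form $A$ itself does not appear.

We fix the gauge with the vector
$V^\mu\equiv G^{\alpha\beta}[\Gamma^\mu_{\alpha\beta}(G)-\hat\Gamma^\mu_{\alpha\beta}]$,
which has only $r$ and $\theta$ components, and define
$\cR_{\mu\nu}\equiv R_{\mu\nu}-\nabla_{(\mu}V_{\nu)}$.
We first solve $\cE=(\cE_1,\cE_2)=0$, where
\begin{equation}
\label{eq:E}
 \cE_1\equiv(1+i\lambda\cK)\cR+i\lambda Z-d\psi\otimes d\psi,\qquad
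 \cE_2\equiv-2\nabla^2\psi-\frac{i\lambda}{4}\,\pont ,
\end{equation}
and show afterward that $V=0$.
The linearization of $\cE$ at $(\hat g,0)$, with $A=0$, acts on $v=(H,\varphi)$ as
\begin{equation}
 \cL_0v=(\cP H,\,-2\hn^2\varphi)+\lambda\cB v,\qquad
 \cP H_{\mu\nu}\equiv-\tfrac12\hn^2H_{\mu\nu}
 -\hat R_{\mu\alpha\nu\beta}H^{\alpha\beta}.
\end{equation}
The operator $\cB$ is of second order, with coefficients proportional to the
curvature of $\hat g$, which is $\cO(r^{-3})$.
By parity under $\tau\to-\tau$, it couples only $h={\rm Im}\,H$ and $\varphi$.
For $h_{\tau\phi}=r^2\sin^2\theta\,\omega$, this part of $\cL_0$ is given by
Eqs.~(\ref{eq:lin1}) and (\ref{eq:lin2}).

Let $U$ stand for $G-\hat g$, $\psi$, $r^2dA$, or any of their scaled
derivatives $r^q\hn^q$. By dimensional counting, every nonlinear term of $\cE$ is
\begin{equation}
\label{eq:count}
 r^{-2}\,U*U\qquad\mbox{or}\qquad\lambda r^{-4}\,U*U ,
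\end{equation}
multiplied by a smooth function of $U$. Thus the quantity that must be kept small
is $(1+\lambda/r^2)U$.

{\it Approximate solution for a rotating black hole}.
We first estimate the derivatives of $y$. We rescale a region $r\simeq r_0$ to
unit size. For $r_0\simeq2$, this region is a disk in $\mathbb{R}^2$.
If $r_0\ge r_*$, the coefficients of Eq.~(\ref{eq:y}) are bounded. Interior
estimates and Eq.~(\ref{eq:ybound}) then give
$1-y=\cO(\lambda^2r_*^{-4}r^{-2})$.
If $r_0\le r_*$, the equation is uniformly elliptic with a bounded source and a
positive potential of size $\Lambda^2$, where $\Lambda\equiv\lambda/r_0^3\ge1$.
We differentiate it $m$ times, multiply by the same derivative of $y$ and a
squared cutoff, and integrate. By induction on $m$, we obtain
$\Lambda^2\|y\|^2_{H^m}\lesssim\|y\|^2_{L^2}+\Lambda^{-2}$,
where the norm on the right is taken over a slightly larger region.
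Using $0<y<1$ and applying this inequality twice, we find $y=\cO(\Lambda^{-2})$.
Hence,
\begin{equation}
\label{eq:pb}
 \bar\psi=\cO(p),\quad r^2dA=\cO(|j|b),\quad
 p\equiv\frac{r}{r_*^3(1+r/r_*)^2},\quad
 b\equiv\frac{1}{r^2}\min\!\left(1,\frac{r^6}{r_*^6}\right).
\end{equation}
Note that $b\lesssim p$, $b\le r_*^{-2}$, and $(1+\lambda/r^2)p\lesssim1/r$.

Let us insert $G=\hat g$ and $\psi=j\bar\psi$ into Eq.~(\ref{eq:E}).
The terms linear in $j$ vanish. Each remaining term that contains the explicit
factor $\lambda$ is at most linear in $\psi$, and therefore contains $dA$.
From Eqs.~(\ref{eq:count}) and (\ref{eq:pb}), the residual
$S_2\equiv{\rm Re}\,\cE_1$ satisfies
\begin{equation}
\label{eq:S2}
 S_2=\cO\!\left(j^2r^{-2}p^2+j^2\lambda r^{-4}pb\right)
 =\cO\!\left(j^2r_*^{-5}(1+r/r_*)^{-4}\right).
\end{equation}
By parity, ${\rm Im}\,\cE_1$ and $\cE_2$ are odd in $j$. They are thus at least
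cubic, and obey the same bound with an extra factor $|j|r_*^{-2}$.
After multiplication by $r^2$, their $\cH^m$ norms are $O(|j|^3r_*^{-9/2})$.

The residual $S_2$ is too large to be left in the iteration, so we remove it.
Let $\chi(r)$ be a cutoff that vanishes for $r\le3$ and equals $1$ for $r\ge4$.
Using Cartesian components and the flat Laplacian $\Delta_0$ on $\mathbb{R}^3$, we set
$e_2\equiv2\chi\,\Delta_0^{-1}(\chi S_2)$. This real tensor has the required symmetries.
The Newtonian integral and interior estimates give
\begin{equation}
\label{eq:e2}
 e_2=\cO\!\left(j^2r_*^{-3}(1+r/r_*)^{-1}\right),\qquad
 \cP e_2+S_2=\cO\!\left(j^2r_*^{-3}r^{-3}\right).
\end{equation}
The second relation holds because the coefficients of $\cP+\frac12\Delta_0$ have
an extra factor $1/r$ for $r\ge3$.

Our approximate solution is $w\equiv(\hat g+e_2,\,j\bar\psi)$, for which
\begin{equation}
\label{eq:wsmall}
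 (1+\lambda/r^2)\,U=\cO(|j|/r).
\end{equation}
The nonlinear terms containing $e_2$ are therefore $\cO(|j|^3r_*^{-3}r^{-3})$.
Collecting these bounds, we obtain, for every $m$,
\begin{equation}
\label{eq:residual}
 \|r^2\cE(w)\|_m\lesssim j^2r_*^{-3}.
\end{equation}

{\it Perturbations of the Schwarzschild solution}.
We now estimate $\cL_0$ uniformly in $\lambda$.
Let $\langle\ ,\ \rangle$ be the real part of the Hermitian $L^2$ product of $\hat g$.
Up to a positive factor for each $n$, the contribution of the modes
$(\omega_n,\sigma_n)$ to $\langle\cL_0v,\tilde v\rangle$ is the integral over $r$ of
$L\tilde\omega_n$ times the left-hand side of Eq.~(\ref{eq:lin1}), plus
$2\tilde\sigma_n$ times that of Eq.~(\ref{eq:lin2}).
In particular, the contribution to $\langle\cB v,\tilde v\rangle$ is
\begin{equation}
\label{eq:B}
 -6L\int_2^\infty(\sigma_n'\tilde\omega_n+\omega_n'\tilde\sigma_n)\,dr .
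\end{equation}
Smoothness of $h$ implies $\omega_n(2)=0$, so that $\langle\cB v,v\rangle=0$.
Moreover, $\langle\cP h,h\rangle\gtrsim\|h\|_0^2$. For $n>1$, this follows from
the potential term in Eq.~(\ref{eq:lin1}). For $n=1$, it follows from
$\int r^2\omega_1^2dr\le\frac49\int r^4\omega_1'^2dr$, together with
$\omega_1^2\le(r-2)\int\omega_1'^2dr$ near the horizon.
Using Eq.~(\ref{eq:hardy}) for $\varphi$, we obtain
$\|(h,\varphi)\|_0\lesssim\|r^2\cL_0v\|_0$.

Next, we show that $r^2\cP:\cH^{m+2}\to\cH^m$ is invertible.
It is elliptic, formally self-adjoint up to the weight, and asymptotic to the flat
Laplacian, and our decay rate $r^{-1/2}$ is the self-dual one.
It is therefore Fredholm with index zero \cite{bartnik}.
We have just seen that it is injective on $h$. Suppose that $\cP e=0$, so that
$e=\cO(r^{-1/2})$. By the Bianchi identity, the linearization of $V$ is a decaying
harmonic vector field, which must vanish. Thus $e$ solves the linearized vacuum
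equations, and we may consider each even multipole $n$ separately.

For $n\ge2$, we pass to the Regge-Wheeler gauge. The gauge vector $\zeta$ is
algebraic in $e$ and $\hn e$, so it is smooth on $X$ and $\cO(r^{1/2})$.
In this gauge, a static perturbation is determined by its radial function $H_0$,
which is a combination of the associated Legendre functions $P_n^2(r-1)$ and
$Q_n^2(r-1)$ \cite{rw}. The former grows at infinity and the latter diverges
at $r=2$. Hence $e=\pounds_\zeta\hat g$.

For $n=0$, let $c(r)$ be the ratio of $e_{\theta\theta}$ to $r^2$, and put
$\zeta=\frac12r[c(r)-c(2)]\partial_r$, which is smooth on $X$.
Then $e-c(2)\hat g-\pounds_\zeta\hat g$ has no angular part. By Birkhoff's theorem,
it consists of a change of mass and a multiple of $f\,d\tau^2$.
The first is unbounded at $r=2$ and the second produces a conical singularity,
so both vanish. The decay of $e_{\tau\tau}$ then gives $c(2)=0$.
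Again, $e=\pounds_\zeta\hat g$ with $\zeta=\cO(r^{1/2})$.

In both cases, the gauge condition gives $\hn^2\zeta=0$. Then
$\Delta_0\zeta=\cO(r^{-5/2})$, and $\zeta$ tends to a constant vector at infinity.
This vector is zero by the axial and equatorial symmetries.
Since $|\zeta|^2$ is subharmonic, we have $\zeta=0$ and $e=0$.
Thus $r^2\cP$ is invertible, and
\begin{equation}
\label{eq:L0}
 \|v\|_0\lesssim\|r^2\cL_0v\|_0 .
\end{equation}

Higher derivatives need more care, because a commutator with $\lambda\cB$ is large.
We use the fact that $r^{-2}\hat g$ is a product metric on $\mathbb{R}^2\times S^2$.
Let $\tilde\Delta$ be its Lichnerowicz Laplacian, with the sign that is nonnegative
on functions, and define
\begin{equation}
 \cQ(H,\varphi)\equiv\left(r^2(1+\tilde\Delta)(r^{-2}H),\
 r(1+\tilde\Delta)(r^{-1}\varphi)\right).
\end{equation}
This operator preserves our symmetries and has the form
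$\cQ=-r^2\hn^2+\cO(r)\hn+\cO(1)$.
On a tensor with one index in each factor, $\tilde\Delta$ is the sum of the two
Hodge Laplacians. Therefore, $\cQ$ acts on the modes $\omega_n$ and $\sigma_n$ as
\begin{equation}
 \cQ_1\omega_n=(1+L)\omega_n-f(r^2\omega_n')',\qquad
 \cQ_0\sigma_n=(1+L)\sigma_n-r^2(f\sigma_n')' .
\end{equation}
We see directly that $f(\cQ_0\sigma)'=\cQ_1(f\sigma')$, and that $\cQ_1$ is symmetric
with respect to $dr/f$ on functions vanishing at $r=2$. It follows that
\begin{equation}
 \int\sigma_n'\,\cQ_1^m\omega_n\,dr=\int\omega_n(\cQ_0^m\sigma_n)'dr
 =-\int\omega_n'\,\cQ_0^m\sigma_n\,dr .
\end{equation}
Comparing this with Eq.~(\ref{eq:B}), we obtain the exact cancellation
\begin{equation}
\label{eq:key}
 \langle\cB v,\cQ^mv\rangle=0\qquad(m=0,1,2,\ldots).
\end{equation}
Thus $\langle\cL_0v,\cQ^mv\rangle$ does not depend on $\lambda$ at all.
Integration by parts and interpolation give G\aa rding's inequality
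\begin{equation}
\label{eq:garding}
 \langle\cL_0v,\cQ^mv\rangle\ge c_m\|v\|_{m+1}^2-C_m\|v\|_0^2,\qquad c_m>0,
\end{equation}
for smooth $v$ of compact support.

{\it Third-order terms}.
We fix an integer $k\ge6$ and consider the fields $w+u$, where $u\in\cH^{k+2}$ and
\begin{equation}
\label{eq:delta}
 |j|+r_*^3\|u\|_{k+2}\le\delta .
\end{equation}
The small constant $\delta$ depends only on $k$.
By Eq.~(\ref{eq:wsmall}) and $\lambda\le r_*^3$, the fields $(1+\lambda/r^2)U$ are
$O(\delta)$ as multipliers on the spaces used below.
In particular, $\lambda|\nabla\psi|\lesssim\delta r$.

Let us examine $\cK$ for these fields. We put $E\equiv(\hat g^{-1}G)^{1/2}$ and
$TS\equiv S(E^{-1}\cdot,E^{-1}\cdot)$, so that $TG=\hat g$.
The principal part of $T\cK T^{-1}$ is
\begin{equation}
 S\mapsto(E^{-1}d\psi)_\sigma\,\hat\varepsilon^{\sigma\alpha\beta(\mu}
 (E^{-1})^\gamma_{\ \beta}\hn_\gamma S^{\nu)}_{\ \alpha}.
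\end{equation}
Here $E^{-1}d\psi$ is real. The imaginary part of $E^{-1}$ has only $\tau\phi$
components, so its contribution is of order zero by Eq.~(\ref{eq:reduce}).
We regard $\cK$ as rewritten in this way.
The real part multiplies the derivatives by real antisymmetric matrices.
Hence $i\lambda\cK$ has an antisymmetric principal part with respect to
$\langle\ \cdot\ ,\cA\,\cdot\ \rangle$, where $\cA\equiv T^\dagger T$.
All its coefficients have $k+1$ square-integrable derivatives and are $O(\delta)$
after scaling.

Consequently, $\partial_sS+i\lambda\cK S=0$ is a symmetric hyperbolic system in an
auxiliary time $s$, with finite propagation speed in $\ln r$.
Its solutions obey $\|r^2S(s)\|_m\le Ce^{C\delta|s|}\|r^2S(0)\|_m$ for $m\le k+1$
\cite{kato}. For $C\delta<1$, the integral $\int_0^\infty e^{-s}S(s)\,ds$ gives a
bounded inverse of $1+i\lambda\cK$ on $r^{-2}\cH^k$.
The evolution preserves the dense subspace $r^{-2}\cH^{k+1}$, which is therefore
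a core for this operator.

Let $\cP_u$ be $\cP$ with $\hn^2$ replaced by
$({\rm Re}\,G^{\alpha\beta})\hn_\alpha\hn_\beta$. For $v=(H,\varphi)$, we define
\begin{equation}
 \cL_uv\equiv\left((1+i\lambda\cK)\cP_uH,\ -2\hn^2\varphi\right)+\lambda\cB v .
\end{equation}
We claim that
\begin{equation}
\label{eq:Lu}
 \|v\|_{m+1}\lesssim\|r^2\cL_uv\|_{m-1}\qquad(m=k,\ k+1).
\end{equation}
To prove this, we let $\cA$ act as the identity on scalars, and write
\begin{align}
\label{eq:pair}
 \langle\cL_uv,\cA\cQ^mv\rangle={}&\langle\cL_0v,\cQ^mv\rangle
 +\langle\cL_0v,(\cA-1)\cQ^mv\rangle\nonumber\\
 &+\langle(\cP_u-\cP)H,\cA\cQ^mH\rangle
 +\langle i\lambda\cK\cP_uH,\cA\cQ^mH\rangle .
\end{align}
In each of the last three terms, we move $m-1$ derivatives to the left.
The second and third terms are then $O(\delta)\|v\|_{m+1}^2$.
Here the large coefficient of $\lambda\cB$ is harmless, because
$\lambda r^{-3}(\cA-1)$ is $O(\delta)$.
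In the last term, the part in which no derivative falls on a coefficient contains
$2m+3$ derivatives of $H$. Since $\cP_u$ and $\cQ$ have real scalar symbols, and
$i\lambda\cA\cK$ has an antisymmetric one, this part is a divergence up to terms with
$2m+2$ derivatives. These are $O(\delta)\|v\|_{m+1}^2$.
The commutators obey the same bound, by the local product inequality
\begin{equation}
 \|[\partial^{m-1},a]\partial^3H\|_{L^2}\lesssim
 \|\partial a\|_{L^\infty}\|H\|_{H^{m+1}}+\|a\|_{H^{m-1}}\|\partial^3H\|_{L^\infty},
\end{equation}
where $a$ is the coefficient of the third derivatives.
The left-hand side of Eq.~(\ref{eq:pair}) is at most
$C\|r^2\cL_uv\|_{m-1}\|v\|_{m+1}$. Finally, Eq.~(\ref{eq:L0}) gives
$\|v\|_0\lesssim\|r^2\cL_uv\|_0+\delta\|v\|_3$.
Together with Eq.~(\ref{eq:garding}), these bounds prove Eq.~(\ref{eq:Lu}) for smooth
$v$ of compact support, provided that $\delta$ is small.

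The operator $r^2\cP_u$ is a small perturbation of $r^2\cP$, and is invertible.
By the core property, Eq.~(\ref{eq:Lu}) thus extends to the Banach space $D$ of all
$v\in\cH^{k+2}$ for which $\cP_uH$ lies in the domain of $\cK$ in $r^{-2}\cH^k$.
The proof is unchanged if $\cB$ is replaced by $\epsilon\cB$ with $0\le\epsilon\le1$.
For $\epsilon=0$, the operator consists of invertible factors.
The method of continuity then shows that $r^2\cL_u:D\to\cH^k$ is invertible.

{\it Exact solution for a rotating black hole}.
We write $\cE(w+u)=\cL_uu+\cN(u)$, so that $\cN(0)=\cE(w)$. Let $H$ be the metric
part of $u$. The second derivatives of $H$ enter $\cR$ only through
$-\frac12G^{\alpha\beta}\hn_\alpha\hn_\beta H$, and Eq.~(\ref{eq:reduce}) lowers
the order of the term with ${\rm Im}\,G^{\alpha\beta}$.
Therefore, $\cR-\cP_uH$ costs only one derivative of $u$, and $\cN(u)$ costs only two.
Every term of $\cN(u)-\cN(0)$ has the form (\ref{eq:count}) with at least one factor
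of $u$. For $u$ and $\tilde u$ satisfying Eq.~(\ref{eq:delta}), the product
inequalities give
\begin{align}
\label{eq:N}
 \|r^2[\cN(u)-\cN(\tilde u)]\|_{m-1}&\lesssim\delta\|u-\tilde u\|_{m+1}
 \qquad(m=k,\ k+1),\\
\label{eq:Ldiff}
 \|r^2(\cL_u-\cL_{\tilde u})v\|_{k-1}&\lesssim r_*^3\|u-\tilde u\|_{k+1}\|v\|_{k+2}.
\end{align}

Consider the map $F(u)\equiv-\cL_u^{-1}\cN(u)$.
Equations (\ref{eq:residual}), (\ref{eq:Lu}), and (\ref{eq:N}) give
$\|F(u)\|_{k+2}\le Cj^2r_*^{-3}+\frac12\|u\|_{k+2}$.
Hence $F$ preserves the ball $\|u\|_{k+2}\le2Cj^2r_*^{-3}$. This ball satisfies
Eq.~(\ref{eq:delta}) if $|j|$ is below a constant that depends only on $k$.
Furthermore,
\begin{equation}
 \cL_u[F(u)-F(\tilde u)]=\cN(\tilde u)-\cN(u)-(\cL_u-\cL_{\tilde u})F(\tilde u).
\end{equation}
By Eqs.~(\ref{eq:Lu}), (\ref{eq:N}), and (\ref{eq:Ldiff}) with $m=k$, the map $F$ is
a contraction in the norm of $\cH^{k+1}$. The ball is closed in this norm by weak
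compactness. Thus the iteration converges to a solution of $\cE(w+u)=0$ with
\begin{equation}
\label{eq:u}
 \|u\|_{k+2}\lesssim j^2r_*^{-3}.
\end{equation}
The same estimates show that this is the only solution satisfying
Eq.~(\ref{eq:delta}). They also show that it is continuous in $(j,\lambda)$ as an
element of $\cH^{k+1}$, because $w$ and $dA$ are continuous in these parameters,
with locally uniform decay.

We now remove the gauge term. With $S_{\mu\nu}\equiv\nabla_{(\mu}V_{\nu)}$,
the equation $\cE_1=0$ reads
\begin{equation}
 {\rm Ric}+i\lambda C-d\psi\otimes d\psi=(1+i\lambda\cK)S .
\end{equation}
We reverse the trace and take the divergence. The left-hand side gives zero by the
Bianchi identities and $\cE_2=0$, so that
\begin{equation}
\label{eq:V}
 \nabla^2V_\nu+R_{\nu\mu}V^\mu+2i\lambda\nabla^\mu(\cK S)_{\mu\nu}=0 .
\end{equation}
After commuting derivatives, the only term with three derivatives of $V$ is dual to
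$d\psi\wedge d({\rm div}\,S)$. By symmetry, both $d\psi$ and ${\rm div}\,S$ are
one-forms on the $(r,\theta)$ plane, so this term vanishes.
The rest of the last term in Eq.~(\ref{eq:V}) has the form
$\lambda\nabla\nabla\psi*\nabla\nabla V+\lambda\nabla\psi*{\rm Riem}*\nabla V$.
Therefore, $\|r^2\hn^2V\|_0\lesssim\delta\|V\|_2$, where $\hn^2$ is the Laplacian.
On the other hand, Eq.~(\ref{eq:hardy}) and the elliptic estimate give
$\|V\|_2\lesssim\|r^2\hn^2V\|_0$. Hence $V=0$.

Returning to real time and to the original angle, we obtain a real Lorentzian metric
of the form (\ref{eq:ansatz}) that solves Eq.~(\ref{eq:field}).
Smoothness of $h$ gives $\omega=j\bar\Omega$ at $r=2$.
To check the horizon, let $\rho$ be the distance from $r=2$ measured by $\hat g$.
In the corotating frame, the metric is a combination of
$d\rho^2-\rho^2dt^2/16$, $(\rho\,d\rho)^2$, $\rho\,d\rho\,d\theta$,
$\rho^2dt\,d\phi$, and tensors on $S^2$.
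By Whitney's theorem \cite{whitney}, the coefficients and $\psi$ are functions of
$\rho^2$ and $\theta$ whose order of differentiability tends to infinity with $k$.
With $x^\pm\equiv\rho e^{\pm t/4}$, we have
\begin{equation}
 d\rho^2-\frac{\rho^2dt^2}{16}=dx^+dx^-,\quad \rho^2=x^+x^-,\quad
 \rho^2dt=2(x^-dx^+-x^+dx^-).
\end{equation}
Thus the fields extend across a bifurcate Killing horizon with surface gravity $1/4$.
At infinity, and for fixed $\lambda$, the equations give $\Delta_0u=O(r^{-3})$.
Two applications of the decay estimates for $\Delta_0$ \cite{bartnik} then show that
$G-\hat g$ and $\psi$ are $O(1/r)$.

It remains to find the Komar mass $M$ and angular momentum $J$ at infinity.
Let ${\sf n}$ be the unit normal to the slices of constant $t$, and let $J(r)$ be the
Komar integral of $\eta$ over a sphere of radius $r$.
Its variation with $r$ is proportional to the volume integral of
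${\rm Ric}({\sf n},\eta)=-\lambda C({\sf n},\eta)$.
By Eq.~(\ref{eq:lin1}) with $n=1$, the linear part of this integral is the variation
of $\lambda\sigma_1$, where $r\sigma_1$ is the dipole part of $\psi$.
By Eqs.~(\ref{eq:count}), (\ref{eq:pb}), (\ref{eq:e2}), and (\ref{eq:u}),
the remainder is bounded by $\lambda\int r^{-3}|U|^2dV\lesssim j^2$.
At $r=3$, we have $J(3)=jy(3)+O(j^2)$ and $\lambda\sigma_1=j[y(3)-1]+O(j^2)$,
while $\sigma_1\to0$ at infinity. Therefore, $J=j+O(j^2)$.

Similarly, $4\pi M$ is the flux of the gradient of $N$ at infinity.
The slices are maximal, so the Laplacian of $N$ on a slice is
$N[|\Pi|^2-\lambda C({\sf n},{\sf n})]$, where $\Pi$ is the extrinsic curvature.
This expression has no linear part, and its integral over $r>3$ is bounded by
$j^2\int b^2dr+\|u\|_2^2+\lambda\int r^{-4}|U|^2dV\lesssim j^2$.
Evaluating the flux at $r=3$, we find $M=1+O(j^2)$.

These integral formulas also show that $M$ and $J$ are continuous in $(j,\lambda)$.
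Given a small $\alpha\ne0$ and any $\beta>0$, consider the rectangle in which $j$ lies
between $\alpha/2$ and $2\alpha$, and $\lambda$ lies between $\beta/2$ and $2\beta$.
The function $J/M^2-\alpha$ has opposite signs on the two sides of constant $j$, and
$\lambda/M^2-\beta$ has opposite signs on the other two.
By the Poincar\'e-Miranda theorem, they have a common zero.
A rescaling then gives any desired mass. Consequently, we obtain the following result.

\begin{quote}
{\it For every integer $s\ge3$, there is a number $j_0>0$, depending only on $s$, with
the following property. For every $\ell\ne0$, every $M>0$, and every $|J|\le j_0M^2$,
Eq.~(\ref{eq:field}) has an asymptotically flat solution of the form (\ref{eq:ansatz})
with mass $M$ and angular momentum $J$. The solution is of class $C^s$ on and outside
a bifurcate Killing horizon with spherical sections, including the axis.}
\end{quote}
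In units in which the surface gravity is $1/4$, this solution satisfies
\begin{gather}
\label{eq:final1}
 M=1+O(j^2),\qquad J=j+O(j^2),\qquad \Omega_H=j\bar\Omega(\lambda),\\
\label{eq:final2}
 r\sin\theta\,|\omega-j\bar\omega|+|\psi-j\bar\psi|
 \lesssim\frac{j^2}{(1+\lambda)\sqrt r},
\end{gather}
where $\Omega_H$ is the angular velocity of the horizon.
The quantities $N$, $Y$, and $\gamma_{ab}$ differ from their Schwarzschild values by
a relative amount $O(j^2/(1+\lambda))$. All these bounds are uniform in the coupling.

{\it Observational implications}.
For weak coupling, the expansion of Eq.~(\ref{eq:y}) gives
\begin{equation}
 \bar\omega=\frac{2}{r^3}\left[1-\frac{\lambda^2}{448r^5}
 \left(70r^2+120r+189\right)+O(\lambda^4)\right],
\end{equation}
which is the result of Refs.~\citen{kmt} and \citen{yp}.
Equation (\ref{eq:final2}) shows that this result approximates an actual solution
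of the theory. Since $y<1$, we have $\bar\Omega<1/4$ for every $\lambda>0$, while the
Kerr solution has $\Omega_HM^3/J\ge1/4$. Hence, at any fixed nonzero coupling and
sufficiently small spin, the exact horizon rotates more slowly than a Kerr horizon with
the same $M$ and $J$.

The size of the reduction can be found for all couplings.
Equation (\ref{eq:pb}) gives $\bar\Omega\lesssim r_*^{-3}$. By Eq.~(\ref{eq:ybound}),
$y\ge1/2$ for $r\ge6r_*$, which gives $\bar\Omega\ge(6r_*)^{-3}$.
Restoring the units, we find that the exact solutions obey
\begin{equation}
 \frac{C^{-1}|J|}{M^3+|\ell|M}\le|\Omega_H|\le\frac{C|J|}{M^3+|\ell|M},
\end{equation}
with a numerical constant $C$.
As $\lambda\to\infty$, our derivative bounds show that $y(r_*x)$ converges to a bounded
solution of $(x^4y')'=36y/x^4$ that tends to $1$ at infinity.
This solution is $\exp(-2/x^3)$, a member of the far-zone family found in
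Ref.~\citen{ac}. Dominated convergence gives
$\lambda\bar\Omega\to6\int_0^\infty x^{-4}\exp(-2/x^3)\,dx=1$. Thus,
\begin{equation}
 \Omega_H=\frac{\sqrt{8\pi}\,J}{|\ell|M}\left[1+O(J/M^2)+o(1)\right]
 \qquad(|\ell|/M^2\to\infty).
\end{equation}

The ergoregion shrinks accordingly. It is defined by $N^2<Y^2\omega^2$.
Since $|Y\omega|\lesssim|j|r_*^{-2}$ everywhere, it lies in $r\le3$.
There $|Y\omega|\lesssim|j|r_*^{-3}$, so the ergoregion is confined to
$r-2\lesssim j^2/(1+\lambda)^2$.
More generally, on any fixed range of $r$, the metric differs from the Schwarzschild
metric by $O(|j|/\lambda)$ at strong coupling, although $J/M^2$ remains finite.
Therefore, nonlinear effects do not destroy the screening found in Ref.~\citen{ac}.
Such a black hole appears almost static to nearby test bodies, and its angular momentum
produces the usual frame dragging only beyond $r\sim(|\ell|M)^{1/3}$.

{\it Concluding remarks}.
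We have proved that extended CS modified gravity has rotating black hole solutions for
every value of the coupling, in a range of spins that does not shrink as the coupling
grows. This confirms the expectation of Ref.~\citen{dhr} for small spins, and supplies
uniform error bounds for the slow rotation approximation.
The uniformity comes from the cancellation (\ref{eq:key}) and from the screening
estimate (\ref{eq:pb}).

Our result has several limitations. We have not computed $j_0$, and we have not shown
that it can be chosen independently of the order of differentiability.
Uniqueness has been proved only locally, within our gauge and symmetry class.
We have also taken the field equations literally, whereas only weak coupling is
meaningful if they are regarded as a truncated effective theory. Stability and the
initial value problem \cite{dhw} are separate questions.
As a future work, it would be interesting to treat rapid rotation at strong coupling.
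Since $\lambda\bar\psi\to-r\cos\theta$ inside the screening radius, the third-order
terms are then no longer small near the horizon, and a new argument would be needed.

\end{document}
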